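\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bS}{\mathbf{S}}

\title{On the law of the supremum of L\'evy processes\\ with an arbitrary drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a real L\'evy process and $f$ a c\`adl\`ag function with $f(0)=0$. Let $M$ be the supremum of $X+f$ on $[0,t]$ and $g$ its location. With no assumption on $X$ or $f$, we prove that the law of $M$ given $g=s$ is absolutely continuous with respect to that of $X_s+f(s)\vee f(s-)$, and we bound a weighted mean of the relative entropies by a universal constant. We determine exactly the null sets of this conditional law, unless $X$ is a compound Poisson process with drift. When $X$ has unbounded variation, the two laws are equivalent on $(0,\infty)$. For such $X$, Chaumont's equivalence between the law of the supremum and the mean occupation measure extends to all concave Lipschitz drifts and all analytic drifts, but it can fail for a $C^\infty$ drift. Moreover, every analytic drift which is not linear makes the law of $M$ equivalent to the Lebesgue measure on $(0,\infty)$. The proofs rest on a distribution-free entropy inequality for random walks.
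\end{abstract}

\section{Introduction}

A L\'evy process $X$ crosses the moving boundary $x-f$ before time $t$ exactly when
\[
M=\sup_{s\le t}\,(X_s+f(s))
\]
exceeds $x$. The variable $M$ and its location $g$ thus occur in ruin problems with time-dependent premiums. For parabolic $f$, they also describe the solutions of the inviscid Burgers equation; see \cite{gr,lr}. When $f$ is linear, their law is governed by the Wiener--Hopf factorization, but this tool is not available for other drifts.

For $f=0$, the nature of the law of $M$ was determined by Chaumont \cite{ch}, building on identities of Alili and Chaumont \cite{ac}. If $0$ is regular for both open halflines, this law is equivalent to the restriction of $\int_0^t\p(X_s\in dx)\,ds$ to the positive halfline, and it has a density if and only if the resolvent of $X$ has one. The density was then studied in \cite{cm1,cm2}. For nonlinear drifts, the results that we know of are sufficient conditions for the existence of a density. Bouleau and Denis \cite{bd} allow any c\`adl\`ag drift under a regularity assumption on the L\'evy measure. Proposition~1 of \cite{ch} treats piecewise affine drifts. The recent work \cite{ns} on time-inhomogeneous jump diffusions assumes a $C^1$ L\'evy density.

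The purpose of this paper is to extend Chaumont's comparison theorem to all drifts. If $X$ has unbounded variation and $f$ is any continuous function with $f(0)=0$, we obtain the equivalence
\[
\p(g\in ds,\,M\in dx)\ \sim\ \p(g\in ds)\,\p(X_s+f(s)\in dx)\qquad\mbox{on }(0,t]\times(0,\infty).
\]
Theorem~\ref{main} also covers discontinuous drifts and bounded variation, and its absolute continuity part holds for every L\'evy process. The difficulty is that the laws of the variables $X_s$ may be singular, and even mutually singular. Hence one cannot discard a short interval before $g$, although the path there is conditioned on an event which typically has probability zero. We overcome this by showing that the location of the maximum of a random walk with arbitrary drift carries a bounded amount of information, in a weighted sense, about the unordered steps on either side of it. The resulting entropy bound appears to be new even for $f=0$.

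Section~\ref{prelim} contains the notation and the classical facts that we use. The results on the law of $(g,M)$ are stated in Section~\ref{cont}, where we also answer a question of \cite{ch}. The entropy inequalities are stated in Section~\ref{entropy}. All the proofs are given in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

Throughout, $X$ is a real L\'evy process starting from $0$, with Gaussian coefficient $\sigma$ and L\'evy measure $\Pi$. We write $\e(e^{i\xi X_s})=e^{-s\psi(\xi)}$ and denote by $p_s$ the law of $X_s$. We fix $t>0$ and a c\`adl\`ag function $f$ on $[0,t]$ with $f(0)=0$, and we set $Z=X+f$. A random drift independent of $X$ is handled by conditioning. \emph{When $X$ has bounded variation, its linear drift is included in $f$.} Then $X=V^+-V^-$, where $V_s^+$ and $-V_s^-$ are the sums of the positive and of the negative jumps on $[0,s]$.

For a c\`adl\`ag path $x$, put $x^*_s=x_s\vee x_{s-}$, with $x_{0-}=x_0$. The function $x^*$ is upper semicontinuous. Almost surely $X$ and $f$ have no common jump, so $Z^*=X^*+f^*$. We define
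\[
M=\max_{s\le t}Z^*_s,\qquad g=\max\{s\le t:Z_s^*=M\},\qquad \nu(ds)=\p(g\in ds).
\]
We split $\nu=\nu_0+\nu_1$, where $\nu_1(ds)=\p(g\in ds,\Delta X_g>0)$. The mean occupation measure of $Z$ on the positive halfline is
\[
\mu^f(dx)=\ind_{\{x>0\}}\int_0^t\p(Z_s\in dx)\,ds .
\]
The symbols $\ll$ and $\sim$ stand for absolute continuity and equivalence, and $\lambda$ is the Lebesgue measure.

If $\sigma>0$ or $\Pi(\R)=\infty$, then $p_s$ has no atom for $s>0$; see \cite{sa}, Theorem~27.4. In this case, for each fixed $r<t$, the function $Z^*$ has a.s.\ a unique maximizer $g^r$ on $[r,t]$. Indeed, for $r\le a<b\le t$, the difference between its maxima on $[b,t]$ and on $[r,a]$ is the sum of $X_b-X_a$ and an independent variable. In particular, $M=0$ if and only if $g=0$.

If $X$ has unbounded variation, then $p_s$ has support $\R$ for all $s>0$, and Rogozin's theorem states that
\begin{equation}\label{rog}
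\limsup_{s\downarrow0}X_s/s=+\infty,\qquad\liminf_{s\downarrow0}X_s/s=-\infty\qquad\mbox{a.s.};
\end{equation}
see \cite{sa}, Theorems 24.10 and 47.1. We will also apply Mecke's formula to the Poisson measure $\mathcal P$ of the jumps of $X$; see \cite{lp}, Chapter~4. For $F\ge0$, it reads
\[
\e\sum_{(s,y)\in\mathcal P}F(s,y,\mathcal P)=\iint\e F(s,y,\mathcal P+\delta_{(s,y)})\,ds\,\Pi(dy).
\]

For finite measures $Q,P$ of equal mass on a Polish space, the relative entropy is $H(Q|P)=\int\log(dQ/dP)\,dQ$ if $Q\ll P$, and $+\infty$ otherwise. It does not increase under measurable maps, and it is jointly lower semicontinuous for weak convergence. For probability measures, the Donsker--Varadhan formula is
\begin{equation}\label{dv}
H(Q|P)=\sup_\varphi\Big(\int\varphi\,dQ-\log\int e^\varphi\,dP\Big),
\end{equation}
where $\varphi$ runs over the bounded Borel functions; see \cite{de}, Section~1.4.

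\section{Continuity properties of the law of $(g,M)$}\label{cont}

\begin{theorem}\label{main}
Let $X$ be any L\'evy process and $f$ any c\`adl\`ag function with $f(0)=0$.
\begin{enumerate}
\item[(1)] The law of $(g,M)$ is absolutely continuous with respect to $\nu(ds)\,\p(Z_s^*\in dx)$.
\item[(2)] If $X$ has unbounded variation, then on $(0,t]\times\R$,
\[
\p(g\in ds,\,M\in dx)\ \sim\ \nu(ds)\,\p(Z^*_s\in dx)\,\ind_{\{x>0\}} .
\]
\item[(3)] If $X$ has bounded variation and $\Pi(\R)=\infty$, then on $(0,t]\times\R$,
\[
\p(g\in ds,\,M\in dx)\ \sim\ \nu_0(ds)\,\p(Z_s^*\in dx,\,\Lambda_s)+\nu_1(ds)\,\p(Z_s^*\in dx,\,\Lambda_s,\,V_s^+>0),
\]
where $\Lambda_s=\{Z_s^*>0\mbox{ and }V_s^+>f^*(u)-f^*(s)\mbox{ for all }u<s\}$.
\end{enumerate}
\end{theorem}

The event $\Lambda_s$ says that the positive jumps suffice to make up for the earlier values of the drift. It reduces to $\{Z_s^*>0\}$ when $f$ is linear. If $\Pi(0,\infty)=\infty$, the right-hand side in (3) is simply $\nu(ds)\p(Z_s^*\in dx,\Lambda_s)$. When $f=0$ and $0$ is regular for both halflines, $\nu$ is equivalent to the Lebesgue measure on $[0,t]$ (see \cite{ch}, Section~4), and we recover part (1) of Theorem~1 in \cite{ch}.

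For compound Poisson processes with drift, we only prove part (1). Note also that Theorem~\ref{main} does not describe $\nu$. The next result gives classes of drifts for which $\nu$ can be eliminated from the statement. We call $f$ \emph{curved} if it is of class $C^2$, with $f''\neq0$ everywhere, on an open subset of $(0,t)$ whose complement in $[0,t]$ is countable.

\begin{theorem}\label{smooth}
\leavevmode
\begin{enumerate}
\item[(1)] If $X$ has unbounded variation and $f$ is concave and Lipschitz, then $\nu$ is equivalent to the Lebesgue measure on $[0,t]$, and the law of $M$ is equivalent to $\mu^f$.
\item[(2)] If $X$ is any L\'evy process and $f$ is curved, then the laws of $g$ and of $M$, restricted to the event that $g$ is not an atom of $\nu$, are absolutely continuous with respect to $\lambda$.
\item[(3)] If $X$ has unbounded variation and $f$ is curved and Lipschitz, then the law of $M$, the measure $\mu^f$ and the Lebesgue measure on $(0,\infty)$ are equivalent.
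\end{enumerate}
\end{theorem}

An analytic drift is either linear or curved. Combining Theorem~\ref{smooth} with the resolvent criterion of \cite{ch}, Theorem~2, which was recalled in the introduction, gives a complete answer for such drifts.

\begin{corollary}\label{analytic}
Let $X$ have unbounded variation and let $f$ be analytic in a neighborhood of $[0,t]$. Then the law of $M$ is equivalent to $\mu^f$. It fails to have a density if and only if $f(s)=cs$ for some $c$ and the resolvent measure of $(X_s+cs)_{s\ge0}$ has no density.
\end{corollary}

For instance, Corollary~2 of \cite{ch} exhibits a process of unbounded variation whose supremum has no density. Adding $\varepsilon s^2$, for any $\varepsilon\ne0$, restores a density. A regularizing effect of the drift was found for stochastic differential equations by Nourdin and Simon \cite{nsi}. Their drift depends on the position, whereas ours only translates the marginal laws.

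One might expect the equivalence with $\mu^f$ to hold for every smooth drift. This is false, so that $\nu(ds)$ cannot be replaced by $ds$ in Theorem~\ref{main}.

\begin{proposition}\label{counter}
There exist a symmetric L\'evy process of unbounded variation and a function $f\in C^\infty[0,1]$ such that, for $t=1$, the law of $M$ on $(0,\infty)$ is not absolutely continuous with respect to $\mu^f$.
\end{proposition}

At the end of Section~3 of \cite{ch}, it is asked whether the laws of the supremum of a L\'evy process at two different times are always equivalent. The following example shows that they are not.

\begin{example}
Let $a_n=2^{-n^2}$ and let $X$ be the driftless process with $\Pi=\sum_{n\ge1}(\delta_{a_n}+\delta_{-a_n})$. (Lacunary L\'evy measures are a classical source of singular laws; see \cite{sa}, Section~27.) For fixed $s$, we have $X_s=\sum a_nk_n$, where the $k_n$ are i.i.d.\ integers with $\e(k_n^2)=2s$. Almost surely $|k_n|\le n$ for large $n$. Hence, for large $n$,
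\[
k_n=[X_s/a_n]-(a_{n-1}/a_n)[X_s/a_{n-1}],
\]
where $[\,\cdot\,]$ is the nearest integer. By the law of large numbers, there is a Borel function $\tau$ such that $\tau(X_s)=s$ a.s., for each $s$. Theorem~\ref{main} yields $\tau(X_g^*)=g$ a.s., whatever the drift. For $f=0$, where this also follows from \cite{ch}, the law of $\tau(\sup_{s\le t}X_s)$ is therefore equivalent to the Lebesgue measure on $[0,t]$. So no two of the laws of $\sup_{s\le t}X_s$, $t>0$, are equivalent.
\end{example}

\section{An entropy bound for the joint law of $(g,X_g^*,X_t)$}\label{entropy}

We begin in discrete time. Let $\xi_1,\dots,\xi_n$ be i.i.d.\ real random variables, let $S_m=\xi_1+\dots+\xi_m$, and let $f_0,\dots,f_n$ be real numbers. Denote by $G$ the last index $m\in\{0,\dots,n\}$ at which $S_m+f_m$ is maximal. Let $H_m^-$ be the relative entropy of the law of the increasing rearrangement of $(\xi_1,\dots,\xi_m)$ given $G=m$, with respect to its unconditional law. Define $H_m^+$ in the same way from $(\xi_{m+1},\dots,\xi_n)$. Indices with $\p(G=m)=0$ are ignored.

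\begin{theorem}\label{walk}
There is an absolute constant $C$ such that for all $\beta\in(0,1/4]$,
\[
\sum_{m=1}^n\Big(\frac mn\Big)^\beta H_m^-\,\p(G=m)\le\frac C\beta
\qquad\mbox{and}\qquad
\sum_{m=0}^{n-1}\Big(1-\frac mn\Big)^\beta H_m^+\,\p(G=m)\le\frac C\beta .
\]
\end{theorem}

It is essential to forget the order of the steps. Without rearrangement, $H_m^-+H_m^+$ would equal $-\log\p(G=m)$, which is typically of order $\log n$. As the bound depends neither on $n$, nor on the step distribution, nor on the drift, it passes to continuous time.

\begin{theorem}\label{levy}
For every L\'evy process and every c\`adl\`ag drift,
\[
\p(g\in ds,\,X_g^*\in dx,\,X_t-X_g^*\in dy)\ \ll\ \nu(ds)\,p_s(dx)\,p_{t-s}(dy).
\]
Moreover, let $Q_s$ be the law of $(X_g^*,X_t-X_g^*)$ given $g=s$. There is an absolute constant $C$ such that for all $\beta\in(0,1/4]$,
\[
\int_{(0,t)}\Big(\frac{s(t-s)}{t^2}\Big)^\beta H(Q_s\,|\,p_s\otimes p_{t-s})\,\nu(ds)\le\frac C\beta .
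\]
\end{theorem}

\section{Proofs and further results}\label{proofs}

We start with the results of Section~\ref{entropy}, on which the others depend. The idea is to reveal the steps of the walk in increasing order of their values.

Under a probability $P$, let $E=(E_1,\dots,E_m)$ be a vector of independent standard exponential variables, which we view as lifetimes. For $a>0$, let $R_a=\{u:E_u\ge a\}$ be the set of individuals alive at time $a$, and let $N_a=|R_a|$. Given a bounded Borel function $\Phi$ on $(0,\infty)^m$, define $\Phi_a$ as follows: in $\Phi(E)$, replace $E_v$ by $a+E'_v$ for each $v\in R_a$, and integrate over an independent copy $E'$ of $E$. For $u\in R_a$, define $\Phi^u_a$ in the same way, but with $E'_u=0$. These are Borel functions of $a$ and $E\wedge a=(E_v\wedge a)_{v\le m}$, and $\Phi_a=\e_P(\Phi(E)\,|\,E\wedge a)$.

Let $A$ be a Borel set whose indicator is nondecreasing in each coordinate. Assume that $P(A)>0$ and let $Q=P(\,\cdot\,|A)$. For $u\in R_a$, set
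\[
h_u(a)=(\ind_A)_a^u/(\ind_A)_a,
\]
with $0/0=1$. The monotonicity of $A$ gives $0\le h_u\le1$. Put $\ell(h)=h\log h-h+1$ and $e_u=\e_Q\int_0^{E_u}\ell(h_u(a))\,da$. We will use the elementary inequalities
\begin{equation}\label{ell}
h\log k+1-k\le\ell(h),\qquad \tfrac12(1-h)^2\le\ell(h)\le(1-h)^2,\qquad h\in[0,1],\ k>0 .
\end{equation}
The next lemma is derived from a form of the classical likelihood formula for point processes \cite{ja}, which we prove directly.

\begin{lemma}\label{hazard}
\leavevmode
\begin{enumerate}
\item[(1)] If a Borel set $A'\supset A$ depends only on the first $j$ coordinates, $0\le j<m$, then $\sum_{u>j}e_u\le\log(P(A')/P(A))$.
\item[(2)] The relative entropy of the law of the increasing rearrangement of $E$ under $Q$, with respect to its law under $P$, is at most
\[
\e_Q\int_0^{\max_u E_u}\frac1{N_a}\Big(\sum_{u\in R_a}(1-h_u(a))\Big)^2da .
\]
\end{enumerate}
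\end{lemma}

\begin{proof}
Let $F_a$ be a bounded Borel function of $(a,E\wedge a)$. Integrating over the value of $E_u$ gives $\e_P(\ind_AF_{E_u})=\e_P\int_0^{E_u}(\ind_A)_a^uF_a\,da$. Since $(\ind_A)^u_a=h_u(a)P(A\,|\,E\wedge a)$, this means that
\begin{equation}\label{comp}
\e_Q(F_{E_u})=\e_Q\int_0^{E_u}h_u(a)F_a\,da .
\end{equation}
Let $\varphi$ be bounded and Borel, $\Phi=e^\varphi$ and $k_u(a)=\Phi_a^u/\Phi_a$. On an interval where $R_a=R$ is constant,
\[
\Phi_a=e^{|R|a}\int_{(a,\infty)^R}\Phi(x,E_{R^c})\,e^{-\sum_{v\in R}x_v}\,dx .
\]
Splitting the orthant according to the smallest coordinate, we see that $\Phi_a$ is absolutely continuous there, with derivative $\sum_{u\in R}(\Phi_a-\Phi_a^u)$. At $a=E_u$, it jumps to $\Phi_a^u$. It starts from $\e_P\Phi(E)$ and ends at $\Phi(E)$. Therefore
\[
\varphi(E)-\log\e_P\Phi(E)=\sum_u\log k_u(E_u)+\int_0^\infty\sum_{u\in R_a}(1-k_u(a))\,da,
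\]
and (\ref{comp}) yields
\begin{equation}\label{key}
\e_Q\varphi(E)-\log\e_Pe^{\varphi(E)}=\e_Q\int_0^\infty\sum_{u\in R_a}(h_u\log k_u+1-k_u)\,da .
\end{equation}

Take $\Phi=\ind_A+\varepsilon$. Then $h_u\le k_u\le1$, so the summands in (\ref{key}) are nonnegative, and they tend to $\ell(h_u)$ as $\varepsilon\to0$. By Fatou's lemma, $\sum_ue_u\le-\log P(A)$. Next take $\Phi=\ind_{A'}+\varepsilon$. Then $k_u=1$ for $u>j$, so (\ref{ell}) and (\ref{key}) give $-\log P(A')\le\sum_{u\le j}e_u$ in the limit. Part (1) follows by subtraction.

If $\varphi$ is symmetric, then $k_u(a)$ does not depend on $u\in R_a$. By (\ref{ell}), the sum in (\ref{key}) is then at most $N_a\ell(\bar h)\le N_a(1-\bar h)^2$, where $\bar h$ is the mean of the $h_u(a)$, $u\in R_a$. Part (2) follows from (\ref{dv}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{walk}]
We prove the first inequality. The second is obtained by reversing time. This replaces the last maximizer by the first one, which only exchanges strict and weak inequalities in the events below.

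Write $\xi_i=q(T_i)$, where $q$ is nondecreasing and $T_1,\dots,T_n$ are independent standard exponential variables. Put $z_m=S_m+f_m$ and, for $0\le j\le m$,
\[
A_{m,j}=\{z_i\le z_m\mbox{ for }m-j\le i\le m\},\qquad B_m=\{z_i<z_m\mbox{ for }m<i\le n\}.
\]
Then $\{G=m\}=A_{m,m}\cap B_m$, and $B_m$ is independent of $T_1,\dots,T_m$. We apply Lemma~\ref{hazard} with $E_u=T_{m+1-u}$ and the increasing event $A=A_{m,m}$. We write $e_{m,u}$ for $e_u$.

At time $a$, let $u_1<\dots<u_N$ be the elements of $R_a$, with $N=N_m(a)\ge1$. Let $W=W_m(a)$ be the largest $i$ such that $u_i<im/(4N)$, or $0$ if there is none. Then
\[
\sum_{i>W}(m/u_i)^\beta\le\sum_{i\le N}(4N/i)^{1/2}\le4N .
\]
We bound $1-h_{u_i}$ by $1$ for $i\le W$, and apply the Cauchy--Schwarz inequality and (\ref{ell}) to the other terms. This gives
\[
\frac1N\Big(\sum_{u\in R_a}(1-h_u)\Big)^2\le\frac{2W^2}N+16\sum_{u\in R_a}\Big(\frac um\Big)^\beta\ell(h_u).
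\]
By part (2) of the lemma, the sum to be estimated is at most $16I_1+2I_2$, where
\[
I_1=\sum_m\p(G=m)\sum_{u\le m}\Big(\frac un\Big)^\beta e_{m,u},\qquad
I_2=\e\int_0^\infty\max_{m:\,N_m(a)\ge1}\Big(\frac mn\Big)^\beta\frac{W_m(a)^2}{N_m(a)}\,da,
\]
an empty maximum being $0$.

\emph{Estimate of $I_1$.} Fix $0\le j<n$ and put $y=n/(j+1)$. If $m<m'\le m+j$, the events $B_m$ and $A_{m',j}$ are incompatible. So the indices $m>j$ for which $A_{m,j}\cap B_m$ occurs are more than $j$ apart, and $\sum_{m>j}\p(A_{m,j})\p(B_m)\le y$. From part (1) of the lemma and the inequality $\log x\le\log y+x/y$,
\[
\sum_{m>j}\p(G=m)\sum_{u>j}e_{m,u}\le\sum_{m>j}\p(A_{m,m})\p(B_m)\log\frac{\p(A_{m,j})}{\p(A_{m,m})}\le1+\log\frac n{j+1}.
\]
With $w_j=(j/n)^\beta$, summation by parts gives
\[
I_1\le\sum_{j=0}^{n-1}(w_{j+1}-w_j)\Big(1+\frac1\beta\log\frac1{w_{j+1}}\Big)\le\int_0^1\Big(1+\frac1\beta\log\frac1w\Big)dw=1+\frac1\beta .
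\]

\emph{Estimate of $I_2$.} The integrand depends only on the set $\{i\le n:T_i\ge a\}$. This set has $K$ elements during a time of mean $1/K$. It is then a uniform $K$-subset $\{x_1<\dots<x_K\}$ of $\{1,\dots,n\}$, independent of that duration. Thus $I_2=\sum_{K\le n}K^{-1}\e(U_K)$, where $U_K$ is the maximum evaluated at such a subset.

Put $x_{K+1}=n+1$. For $x_N\le m<x_{N+1}$, we have $N_m=N$ and $u_i/m=1-(x_{N+1-i}-1)/m$. This ratio is nondecreasing in $m$, so $W_m\le W_{x_N}$. Now take $m=x_N$ and condition on $(x_N,x_{N+1})$. Then $\{x_1,\dots,x_{N-1}\}$ is a uniform subset of $\{1,\dots,m-1\}$. Let $2\le i\le N$ and $\delta=i/(4N)$. If $u_i<\delta m$, then $i-1$ of these points lie among the last $\lfloor\delta(m-1)\rfloor$ sites. This has probability at most
\[
\binom{N-1}{i-1}\delta^{i-1}\le\frac{(i/4)^{i-1}}{(i-1)!}\le\Big(\frac e4\Big)^{i-1}.
\]
Hence $\e(W_{x_N}^4\,|\,x_N,x_{N+1})\le C_1$, for an absolute constant $C_1$. Moreover $\e(x_{N+1})=(N+1)(n+1)/(K+1)$, so $\e(x_{N+1}-1)\le2Nn/K$. Bounding the maximum of the squares by their sum and using Jensen's inequality, we get
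\[
\e(U_K^2)\le C_1\sum_{N=1}^K\Big(\frac{2N}K\Big)^{2\beta}\frac1{N^2}\le C_2K^{-2\beta},
\]
where $C_2$ is absolute because $\beta\le1/4$. Thus $I_2\le\sqrt{C_2}\,(1+1/\beta)$.
\end{proof}

For the proof of Theorem~\ref{main}, we need a version of Theorem~\ref{levy} which records the sizes of the jumps. Let $J_s$ be the point measure on $\R\setminus\{0\}$ whose atoms are the jumps of $X$ on $[0,s]$, and put $\bX_s=(X_s,J_s)$. With the vague topology on point measures, $\bX$ takes its values in a Polish space. We set $\bX_s^*=\bX_s$ if $\Delta X_s>0$, and $\bX_s^*=\bX_{s-}$ otherwise. We will show that
\begin{equation}\label{rich}
\p(g\in ds,\,\bX_g^*\in d\mathbf x)\ \ll\ \nu(ds)\,\p(\bX_s\in d\mathbf x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{levy} and of (\ref{rich})]
Let $\eta_n=M-\max\{Z_{mt/n}:0\le m\le n,\ |mt/n-g|\le t/n\}$. Then $\eta_n\to0$ a.s. We pass to a subsequence along which $\eta_n/\varepsilon_n\to0$ a.s., for some constants $\varepsilon_n\in(0,1]$ tending to $0$. We apply Theorem~\ref{walk} with
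\begin{equation}\label{grid}
S_m=X_{mt/n},\qquad f_m=f(mt/n)+\varepsilon_nmt/n,
\end{equation}
and we put $g_n=Gt/n$. By the definition of $G$,
\[
Z_{g_n}+\varepsilon_ng_n\ge M-\eta_n+\varepsilon_n(g-t/n).
\]
Since $Z_{g_n}\le M$, it follows that $Z_{g_n}\to M$ and $\liminf g_n\ge g$. Every limit point of $(g_n)$ maximizes $Z^*$, so $g_n\to g$. Now $\limsup X_{g_n}\le X_g^*$ and $\limsup f(g_n)\le f^*(g)$, while the sum converges to $X_g^*+f^*(g)$. Therefore $X_{g_n}\to X_g^*$. In particular, if $X$ jumps at $g$, then eventually $g_n\ge g$ or $g_n<g$, according as the jump is positive or negative. Thus $\bX_{g_n}\to\bX_g^*$.

Let $\bS_m=(S_m,\sum_{i\le m,\,\xi_i\ne0}\delta_{\xi_i})$. This is a symmetric function of $\xi_1,\dots,\xi_m$. Since $X$ is c\`adl\`ag, for every continuous $\phi$ with compact support in $\R\setminus\{0\}$,
\[
\max_{m\le n}\Big|\sum_{i\le m}\phi(\xi_i)-\int\phi\,dJ_{mt/n}\Big|\to0 .
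\]
Use primes for the objects built from an independent copy of $X$, which is a.s.\ continuous at $g$. Then, almost surely,
\begin{align*}
(g_n,\bS_G,S_n-S_G)&\to(g,\bX_g^*,X_t-X_g^*),\\
(g_n,\bS'_G,S'_n-S'_G)&\to(g,\bX'_g,X'_t-X'_g).
\end{align*}
Let $\rho_n,\rho_n'$ be the laws of the left-hand sides multiplied by $(s(t-s)/t^2)^\beta$, where $s$ is the first coordinate. Define $\rho,\rho'$ likewise from the right-hand sides. Given $G=m$, the steps before and after $m$ are independent. Hence
\[
H(\rho_n|\rho_n')\le\sum_{0<m<n}\Big(\frac{m(n-m)}{n^2}\Big)^\beta(H_m^-+H_m^+)\,\p(G=m)\le\frac{2C}\beta .
\]
By lower semicontinuity, $H(\rho|\rho')\le2C/\beta$. Discarding the point measure and disintegrating with respect to $s$ gives the inequality of the theorem. The finiteness of $H(\rho|\rho')$ gives both absolute continuity statements on $\{0<g<t\}$. They are obvious on $\{g=0\}$ and $\{g=t\}$, since $X$ is a.s.\ continuous at $t$.
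\end{proof}

We turn to the converse, and assume that $\sigma>0$ or $\Pi(\R)=\infty$. Let $\Gamma_s$ be the set of pairs $(x,J)$ such that $x+f^*(s)>0$ and, in the case of bounded variation, $\int_{(0,\infty)}y\,J(dy)>f^*(u)-f^*(s)$ for all $u<s$. Call $s\in(0,t]$ a \emph{peak} if it is the unique maximizer of $Z^*$ on $[r_0,t]$ for some $r_0\in(0,s)$.

\begin{lemma}\label{peak}
Let $D$ be a Borel subset of $(0,t]\times\R$. Suppose that with positive probability there is a peak $s$ such that $\bX_s^*\in\Gamma_s$ and $(s,Z_s^*)\in D$. Then $\p((g,M)\in D)>0$.
\end{lemma}

\begin{proof}
For a rational $r\in(0,t)$, cut the path of $X$ on $[0,r]$ into $2^k$ pieces of equal duration. Concatenate these pieces in some fixed order, and leave the path on $[r,t]$ unchanged. There are countably many such transformations, and each preserves the law of $X$. So it suffices to show that, for almost every path with a peak $s$ as in the statement, one of them, with $r<s$, turns $s$ into the unique global maximizer. That is, the new path $\tilde X$ should satisfy
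\begin{equation}\label{below}
\tilde X_u^*<c(u):=Z_s^*-f^*(u),\qquad u\in[0,r],
\end{equation}
where $r\in(r_0,s)$. The function $c$ is lower semicontinuous, $c(0)>0$ and $c(r)>X_r$. Hence, for all small enough $\eta,\delta>0$,
\[
c>\eta\ \mbox{ on }[0,\delta],\qquad c>X_r+\eta\ \mbox{ on }[r-\delta,r].
\]

Suppose that $X$ has unbounded variation. Call a piece large if its oscillation exceeds $\eta$, and small otherwise. Since $X$ is c\`adl\`ag, the sum of the oscillations of the large pieces is bounded by some $L$, uniformly in $k$. Let $\Sigma^+_k$ and $-\Sigma^-_k$ be the sums of the positive and of the negative increments of the small pieces. Their total is bounded and the variation is infinite, so $\Sigma_k^\pm\to\infty$. We place first the small pieces with negative increment, then the large pieces, then the other small pieces. The first and third groups are each sorted by increasing increment. For large $k$, the following bounds hold.
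\begin{itemize}
\item Along the first group, $\tilde X^*_u\le\eta$, and $\tilde X_u^*\le\eta-\delta\Sigma_k^-/(2r)$ if $u\ge\delta$.
\item Along the second group, $\tilde X_u^*\le L-\Sigma_k^-$.
\item Along the third group, $\tilde X_u^*\le X_r+\eta$, and $\tilde X_u^*\le X_r+\eta-\delta\Sigma_k^+/(2r)$ if $u\le r-\delta$.
\end{itemize}
As $c$ is bounded below, (\ref{below}) holds for large $k$.

Suppose now that $X$ has bounded variation. For $u\in[r_0,r]$, we have $c(u)>X_u^*\ge-V_r^-$. For $u\le r_0$, since $X_s^*=V_s^+-V^-_{s-}$,
\[
c(u)+V_r^-=\big(V_s^++f^*(s)-f^*(u)\big)-(V^-_{s-}-V_r^-).
\]
The first term has a positive minimum on $[0,r_0]$, because $\bX_s^*\in\Gamma_s$. So we may choose $r$ close to $s$, and then $\eta$ small, in such a way that $c>\eta-V_r^-$ on $[0,r]$. Mark finitely many jumps in $[0,r]$, so that the moduli of the others have sum less than $\eta$. For large $k$, the marked jumps lie in distinct pieces, of total duration less than $\delta$. We place first the pieces with a negative marked jump, and last those with a positive marked jump. Then $\tilde X^*$ is at most $\eta$ along the first group, at most $\eta-V_r^-$ along the middle group, and at most $X_r+\eta$ along the last group. This gives (\ref{below}).
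\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Theorem~\ref{levy}, since $M=X_g^*+f^*(g)$.

Assume from now on that $\sigma>0$ or $\Pi(\R)=\infty$. On $\{g>0\}$, uniqueness of the maximizer gives $Z_u^*<Z_g^*$ for all $u<g$. In the case of bounded variation, we also have $X_g^*-X_u^*\le V_g^+$. Hence $\bX_g^*\in\Gamma_g$. Moreover, $J_g(0,\infty)>0$ if $\Delta X_g>0$. Together with (\ref{rich}), applied separately on $\{\Delta X_g\le0\}$ and $\{\Delta X_g>0\}$, this proves that in (2) and (3) the left-hand side is absolutely continuous with respect to the right-hand side.

Conversely, let $D\subset(0,t]\times(0,\infty)$ be a Borel set charged by the right-hand side. We check the hypothesis of Lemma~\ref{peak}. Put
\[
D_s=\{(x,J)\in\Gamma_s:(s,x+f^*(s))\in D\},
\]
\[
\Theta_0=\{s:\p(\bX_s\in D_s)>0\},\qquad \Theta_1=\{s:\p(\bX_s\in D_s,\,J_s(0,\infty)>0)>0\}.
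\]

If $\sigma>0$, then $\nu(\Theta_0)>0$, and we choose $r>0$ such that $\p(g^r\in\Theta_0,\,g^r>r)>0$. The law of $X_r$ is equivalent to $\lambda$, and $X_r$ is independent of $(g^r,Z^*_{g^r}-X_r)$. So the hypothesis holds with $s=g^r$. We now assume that $\sigma=0$ and distinguish two cases.

\emph{First case: $\nu_0(\Theta_0)>0$.} Write $X=X^j+Y^j$, where $Y^j$ is the sum of the jumps of modulus greater than $1/j$, and accordingly $\bX=\bX^j+\bY^j$. Let
\[
D_s^j=\{\mathbf x:\p(\mathbf x+\bY_s^j\in D_s)>0\}.
\]
Each $\bX_s^j$ is a function of $\bX_s$, and the $\sigma$-fields $\sigma(\bX_s^j)$ decrease with $j$. As there is no Gaussian part, $X^j$ is determined by its jumps, so their intersection is trivial by Kolmogorov's zero--one law. By reverse martingale convergence, $\p(\bX_s\in D_s\,|\,\bX_s^j)\to\p(\bX_s\in D_s)$ a.s. Thus, for each $s\in\Theta_0$, a.s.\ $\bX_s^j\in D_s^j$ for some $j$.

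By (\ref{rich}), this property carries over to the time $g$: a.s.\ on $\{g\in\Theta_0,\Delta X_g\le0\}$, we have $\bX^j_{g-}\in D_g^j$ for some $j$. Hence there exist $j$ and a rational $r>0$ such that, with $s=g^r$, the event
\[
F=\{s>r,\ \Delta X_s\le0,\ Y^j\mbox{ has no jump in }(r,s),\ \bX^j_{s-}\in D^j_s\}
\]
has positive probability. The triple $(\ind_F,s,\bX_{s-}^j)$ depends only on $X^j$ and on the increments of $Y^j$ after $r$. It is therefore independent of $\bY_r^j$. On $F$, we have $\bX_s^*=\bX^j_{s-}+\bY_r^j$. Since $Y^j$ is compound Poisson (or zero), the laws of $\bY_u^j$, $u>0$, are all equivalent. So $\p(F,\,\bX_s^*\in D_s)>0$, as required.

\emph{Second case: $\nu_1(\Theta_1)>0$.} Let $C_s$ be the event that $Z_u^*<Z_s$ for all $u\in(s,t]$. It depends only on the increments of $X$ after $s$. Put $b(s)=\p(C_s)$. If $\Delta X_g>0$, then $C_g$ occurs, so Mecke's formula shows that $\nu_1\ll b(s)\,ds$. Hence $\int_{\Theta_1}b(s)\,ds>0$. Two more applications of this formula give
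\begin{align*}
\e\sum_{s\le t:\,\Delta X_s>0}\ind_{C_s}\ind_{\{\bX_s\in D_s\}}
&=\int_0^tb(s)\int_{(0,\infty)}\p\big(\bX_s+(y,\delta_y)\in D_s\big)\,\Pi(dy)\,ds\\
&=\int_0^t\frac{b(s)}s\,\e\big(J_s(0,\infty)\ind_{\{\bX_s\in D_s\}}\big)\,ds>0 .
\end{align*}
Every time $s$ counted in this sum is a peak with $\bX^*_s=\bX_s\in D_s$, as required.

One of these two cases occurs in the setting of (3). The same is true in the setting of (2) if $\Pi(0,\infty)=\infty$, since then $\Theta_0=\Theta_1$. It remains to treat (2) when $\sigma=0$ and $\Pi(0,\infty)<\infty$. Then $\int_{[-1,0)}|y|\,\Pi(dy)=\infty$. Fix $L>0$ and consider the times $s$ such that $\Delta X_s\in[-1,0)$, $C_s$ occurs and $Z_s-Z_t\le L$. The corresponding intervals $(Z_s,Z_{s-})$ are disjoint and contained in $[Z_t,Z_t+L+1]$. By Mecke's formula,
\[
\int_{[-1,0)}|y|\,\Pi(dy)\int_0^t\p(C_s,\,Z_s-Z_t\le L)\,ds\le L+1 .
\]
As $L$ is arbitrary, $b=0$ almost everywhere. Thus $\nu_1=0$, and we are in the first case.
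\end{proof}

Two more lemmas are needed for Theorem~\ref{smooth}. The first one is proved by sliding the drift along the path. This device is familiar for parabolic drifts \cite{gr}, and Fubini's theorem is used in a similar way in \cite{lr} to show that extremal sets are negligible. We will need Theorem~1 of \cite{sv}:
\begin{equation}\label{sard}
\mbox{if $\phi$ is differentiable on a set $B$ and $\lambda(\phi(B))=0$, then $\phi'=0$ a.e.\ on $B$.}
\end{equation}

\begin{lemma}\label{location}
Let $f$ be convex or concave on an open interval $I\subset(0,t)$. If $X$ has bounded variation, assume also that $f'$ exists and does not vanish on $I$. Then $\nu\ll\lambda$ on $I$.
\end{lemma}

\begin{proof}
It suffices to show that $\nu(D)=0$ when $D$ is a Lebesgue null Borel subset of $[a+\varepsilon,b-\varepsilon]$, with $[a-\varepsilon,b+\varepsilon]\subset I$. For $|h|<\varepsilon$, let $\gamma(h)$ be the last maximizer of $u\mapsto X_u^*+f(u+h)$ on $[a,b]$. By stationarity of the increments, $\gamma(h)+h$ has the law of the last maximizer of $Z^*$ on $[a+h,b+h]$. The latter equals $g$ whenever $g\in D$. So, with $B=\{h:\gamma(h)+h\in D\}$,
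\[
2\varepsilon\,\nu(D)\le\e\,\lambda(B).
\]
For $h<h'$, the function $u\mapsto f(u+h')-f(u+h)$ is nondecreasing if $f$ is convex, and nonincreasing if $f$ is concave. Adding a nondecreasing function cannot move the last maximizer to the left. Hence $\gamma$ is monotone, and so differentiable almost everywhere. Applying (\ref{sard}) to $\gamma(h)+h$, we get $\gamma'=-1$ a.e.\ on $B$.

On the other hand, for $h\in B$, the point $u=\gamma(h)$ is an interior maximizer. If $X$ has unbounded variation, then either $X$ jumps at $u$, or its upper right derivative at $u$ is less than $+\infty$. By (\ref{rog}) and Fubini's theorem, such points a.s.\ form a null set. If $X$ has bounded variation, then it cannot have derivative $0$ at $u$, since $f'\ne0$. Such points again form a null set, because $X$ is the sum of its jumps. In both cases $\lambda(\gamma(B))=0$, and (\ref{sard}) gives $\gamma'=0$ a.e.\ on $B$. Therefore $\lambda(B)=0$ a.s.
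\end{proof}

\begin{lemma}\label{occupation}
Let $0<a<b$ and let $\phi\in C^2[a,b]$ satisfy $|\phi''|\ge\kappa>0$. For every L\'evy process, the measure $\int_a^b\p(X_s+\phi(s)\in dx)\,ds$ has a density.
\end{lemma}

\begin{proof}
We may assume that $\sigma=0$. For an interval $I\subset[a,b]$, let $m_I=\int_I\p(X_s+\phi(s)\in\cdot)\,ds$, and put $m=m_{[a,b]}$. The Fourier transform of $m_I$ is $\hat m_I(\xi)=\int_Ie^{i\xi\phi(s)-s\psi(\xi)}ds$. The amplitude $e^{-s\Re\psi(\xi)}$ and the derivative of the phase are monotone in $s$. So van der Corput's lemma (\cite{st}, Chapter VIII, Section~1.2) gives
\begin{equation}\label{vdc}
|\hat m(\xi)|\le\frac{Ce^{-a\Re\psi(\xi)}}{|\xi|^{1/2}},\qquad
|\hat m_I(\xi)|\le\frac C{\inf_{s\in I}|\xi\phi'(s)-\Im\psi(\xi)|}.
\end{equation}
In this proof, constants may depend on $a$ and $\kappa$. Take a Littlewood--Paley decomposition $m=\sum_{n\ge0}m*k_n$, in the sense of distributions. The kernels $k_n$ are bounded in $L^1$, and for $n\ge1$, $\hat k_n$ is supported in $\{R/2\le|\xi|\le2R\}$, where $R=2^n$. It is enough to write $m*k_n$, for large $n$, as the sum of a function of $L^1$ norm $O(n^{-2})$ and a function of $L^2$ norm $O(n^{-2})$. Indeed, the series then converges in $L^1+L^2$. Put $v(y)=1\wedge R^2y^2$ and $\Upsilon=\int v\,d\Pi$.

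Suppose that $\Upsilon\ge n^8$. We argue as in Esseen's proof of the Kolmogorov--Rogozin inequality \cite{es}. Jensen's inequality for the probability measure $v\Pi/\Upsilon$ gives
\[
\int_{-2R}^{2R}e^{-2a\Re\psi(\xi)}d\xi\le\sup_{y\ne0}\int_{-2R}^{2R}\exp\Big(-2a\Upsilon\,\frac{1-\cos\xi y}{v(y)}\Big)d\xi\le\frac{CR}{\sqrt\Upsilon}.
\]
In the last step we used $1-\cos\xi y\ge\xi^2y^2/3$ when $R|y|\le1$, and periodicity when $R|y|>1$. By (\ref{vdc}) and Plancherel's theorem, $\|m*k_n\|_2\le C\Upsilon^{-1/4}\le Cn^{-2}$.

Suppose that $\Upsilon<n^8$. For $|\xi|\le2R$, we have $|\sin\xi y-\xi y\ind_{\{R|y|\le1\}}|\le Cv(y)$. So there is a real number $c_n$ such that $|\Im\psi(\xi)-c_n\xi|\le Cn^8$ for all such $\xi$. The interval $I_n=\{s:|\phi'(s)-c_n|\le n^{-2}\}$ has length at most $2/(\kappa n^2)$, hence $\|m_{I_n}*k_n\|_1\le Cn^{-2}$. Its complement consists of at most two intervals $I$. For each of them and for large $n$, (\ref{vdc}) gives $|\hat m_I|\le Cn^2/R$ on the support of $\hat k_n$. Hence $\|m_I*k_n\|_2\le Cn^22^{-n/2}$.
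\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
If $X$ has unbounded variation and $f$ is Lipschitz, then (\ref{rog}) and time reversal show that $\nu$ has no atom. In particular $M>0$ a.s.

We first prove (1). By Lemma~\ref{location}, $\nu\ll\lambda$. For the converse, consider the walk (\ref{grid}). The sequence $(f_m)$ is concave, with increments bounded in modulus by $L/n$, where $L$ does not depend on $n$. Fix $m$ and choose $c$ such that $|c|\le L/n$ and $f_k-f_m\le c(k-m)$ for all $k$. If $m$ is the last maximizer of $\hat S_k=S_k+ck$, then $G=m$. Thus $\p(G=m)\ge u_mv_{n-m}\ge u_nv_n$, where
\[
u_k=\p(\hat S_1\ge0,\dots,\hat S_k\ge0),\qquad v_k=\p(\hat S_1<0,\dots,\hat S_k<0).
\]
Sparre Andersen's formula states that $\sum_{k\ge0}u_kz^k=\exp\sum_{k\ge1}k^{-1}z^k\p(\hat S_k\ge0)$, and likewise for $v_k$ with $\p(\hat S_k<0)$; see \cite{fe}, Section XII.7. It implies that
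\[
nu_n=\sum_{k=1}^n\p(\hat S_k\ge0)u_{n-k},\qquad nv_n=\sum_{k=1}^n\p(\hat S_k<0)v_{n-k},\qquad\sum_{j=0}^ku_jv_{k-j}=1 .
\]
The functions $s\mapsto\p(\pm X_s>L)$ are positive and lower semicontinuous on $[t/2,t]$, so they are bounded below by some $\alpha>0$. Therefore
\[
n^2u_nv_n\ge\alpha^2\sum_{i\le n/2}u_i\sum_{j\le n/2}v_j\ge\alpha^2n/2 .
\]
So $\p(G=m)\ge\alpha^2/(2n)$ for all $m$. Since $g_n\to g$, we get $\nu\ge\alpha^2\lambda/(2t)$ on $[0,t]$. Part (1) now follows from Theorem~\ref{main}.

Let $f$ be curved. On each component of the open set in the definition, $f$ is convex or concave, and $f'$ has at most one zero. By Lemma~\ref{location}, $\nu\ll\lambda$ outside a countable set. By Lemma~\ref{occupation}, $\int_0^t\p(Z_s\in\cdot)\,ds\ll\lambda$. So (2) follows from part (1) of Theorem~\ref{main}.

In the setting of (3), let $\chi$ be either $\nu$ or the Lebesgue measure on $[0,t]$. In both cases $\chi\ll\lambda$. By Theorem~\ref{main}, it suffices to show that $m=\int\p(Z_s\in\cdot)\,\chi(ds)$ is equivalent to $\lambda$. We have just seen that $m\ll\lambda$. Choose $a>0$ with $\chi(a,t]>0$. Then $m\ge p_a*m'$, where $m'=\int_{(a,t]}\p(X_{s-a}+f(s)\in\cdot)\,\chi(ds)$ is nonzero and has a density, by Lemma~\ref{occupation}. If $D$ is a bounded Borel set with $\lambda(D)>0$, then $x\mapsto m'(D-x)$ is continuous and has a positive integral. Since $p_a$ has full support, $m(D)>0$.
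\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
We construct by induction:
\begin{itemize}
\item negative integer powers $a_n$ of $2$, $n\ge1$, with $a_{n+1}\le a_n^5$;
\item finite unions of nondegenerate closed intervals $[0,1]=K_0\supset K_1\supset\cdots$, which contain $0$ and satisfy $\lambda(K_n)\le2^{-n}$;
\item smooth functions $\phi_n\ge0$ with zero set $K_n$ and $C^n$ norm at most $2^{-n}$.
\end{itemize}
Let $X^{(n)}$, $n\ge1$, be independent compound Poisson processes, $X^{(n)}$ having jumps $\pm a_n$, each at rate $1/(2a_n)$. Put $Z^n=\sum_{j\le n}(X^{(j)}-\phi_j)$, and let $\Omega_n$ be the event that all maximizers of $(Z^n)^*$ lie in $K_n$. We have $\p(\Omega_0)=1$, and we will ensure that $\p(\Omega_n\setminus\Omega_{n+1})\le2^{-n-2}$.

On $K_n$, the process $Z^n$ coincides with a step function, which a.s.\ has no jump on the boundary of $K_n$. So on $\Omega_n$, the set $F$ of maximizers is a finite union of nondegenerate closed intervals. Fix such a path $Z^n$. As $a_{n+1}\to0$, the process $a_{n+1}^{-1/2}X^{(n+1)}$ converges in law to a Brownian motion $B$. By Skorokhod's representation, we may suppose that the convergence is a.s.\ uniform. Any limit point of maximizers of $(Z^n+X^{(n+1)})^*$ then lies in $F$ and maximizes $B$ on $F$. Such a point is a.s.\ interior to $F$. So we can choose $a_{n+1}$ such that, on $\Omega_n$ and outside an event of probability at most $2^{-n-3}$, all maximizers of $(Z^n+X^{(n+1)})^*$ lie in $K_n$.

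As before, the set of these maximizers then contains a nondegenerate interval. We choose $K_{n+1}\subset K_n$, of small measure, so dense in $K_n$ that it meets this set outside a further event of probability at most $2^{-n-3}$. When it does, $\Omega_{n+1}$ occurs, for any admissible choice of $\phi_{n+1}$. This completes the induction.

The L\'evy process $X=\sum X^{(n)}$ is well defined, since $\int y^2\,\Pi(dy)=\sum a_n<\infty$. It is symmetric and has unbounded variation. The function $\phi=\sum\phi_n$ is smooth, and its zero set $K=\bigcap K_n$ is Lebesgue null. By Doob's inequality,
\[
\p\Big(\sup_{s\le1}\Big|\sum_{j>n}X_s^{(j)}\Big|>a_n^2\Big)\le\frac{2a_{n+1}}{a_n^4}\le2a_n .
\]
Hence a.s.\ $Z^n\to X-\phi$ uniformly, and all the values of $X$ and $X^*$ on $[0,1]$ belong to
\[
D=\{x:\operatorname{dist}(x,a_n\mathbb Z)=O(a_n^2)\mbox{ as }n\to\infty\}.
\]
This is a Borel subgroup of $\R$ with $\lambda(D)=0$.

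On $\bigcap\Omega_n$, which has probability at least $1/2$, the function $X^*-\phi$ has a maximizer in $K$, by upper semicontinuity. This point also maximizes $X^*-\theta\phi$ for every $\theta\ge1$. So for $f=-\theta\phi$, we have $\p(M\in D)\ge1/2$, and $M>0$ a.s.\ by (\ref{rog}). Since $\phi\ne0$ a.e., Fubini's theorem provides $\theta\ge1$ such that $\theta\phi(s)\notin D$ for almost every $s$. For this $\theta$, we have $\mu^f(D)=0$, because $X_s\in D$ and $D$ is a group.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} Alili, L. and Chaumont, L. (2001). A new fluctuation identity for L\'evy processes and some applications. \emph{Bernoulli} \textbf{7} 557--569.

\bibitem{bd} Bouleau, N. and Denis, L. (2009). Energy image density property and the lent particle method for Poisson measures. \emph{J. Funct. Anal.} \textbf{257} 1144--1174.

\bibitem{ch} Chaumont, L. (2013). On the law of the supremum of L\'evy processes. \emph{Ann. Probab.} \textbf{41} 1191--1217.

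\bibitem{cm1} Chaumont, L. and Ma{\l}ecki, J. (2013). The asymptotic behavior of the density of the supremum of L\'evy processes. arXiv:1310.1587.

\bibitem{cm2} Chaumont, L. and Ma{\l}ecki, J. (2019). Density behaviour related to L\'evy processes. arXiv:1912.04193.

\bibitem{de} Dupuis, P. and Ellis, R. S. (1997). \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, New York.

\bibitem{es} Esseen, C. G. (1966). On the Kolmogorov--Rogozin inequality for the concentration function. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{5} 210--216.

\bibitem{fe} Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications, Vol. II}, 2nd ed. Wiley, New York.

\bibitem{gr} Groeneboom, P. (1989). Brownian motion with a parabolic drift and Airy functions. \emph{Probab. Theory Related Fields} \textbf{81} 79--109.

\bibitem{ja} Jacod, J. (1975). Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{31} 235--253.

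\bibitem{lr} Lachi\`eze-Rey, R. (2009). Concave majorant of stochastic processes and Burgers turbulence. arXiv:0909.1088.

\bibitem{lp} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge Univ. Press.

\bibitem{ns} Nakagawa, T. and Suzuki, R. (2026). Existence of densities and atoms for the running maximum of time-inhomogeneous jump diffusions. arXiv:2608.24294.

\bibitem{nsi} Nourdin, I. and Simon, T. (2006). On the absolute continuity of L\'evy processes with drift. \emph{Ann. Probab.} \textbf{34} 1035--1051.

\bibitem{sa} Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge Univ. Press.

\bibitem{sv} Serrin, J. and Varberg, D. E. (1969). A general chain rule for derivatives and the change of variables formula for the Lebesgue integral. \emph{Amer. Math. Monthly} \textbf{76} 514--520.

\bibitem{st} Stein, E. M. (1993). \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton Univ. Press.

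\end{thebibliography}

\end{document}
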